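\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}

\title{On multiply homogeneous infinite permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine by how much the degree of homogeneity of an infinite permutation group can exceed its degree of transitivity. Macpherson proved in 1986 that, for $k\geq 5$, a $(k-1)$-transitive group which is $(k+3)$-homogeneous is $k$-transitive. We show that, for every $k$, a $(k+2)$-homogeneous group is either $k$-transitive, or preserves a linear order, a betweenness relation, a circular order or a separation relation which determines its orbits on $k$-tuples. The constant $2$ is optimal, by an example of Cameron with $k=4$. The proof does not use the classification of finite simple groups.
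\end{abstract}

\section{Introduction}

A permutation group $G$ on a set $X$ is \emph{$k$-homogeneous} if it is transitive on the subsets of $X$ of size $k$, and \emph{$k$-transitive} if it is transitive on the $k$-tuples of distinct elements. For finite $X$ the two notions almost coincide. Livingstone and Wagner \cite{LW} proved that a $k$-homogeneous group with $2\leq k\leq |X|/2$ is $(k-1)$-transitive, and that it is $k$-transitive if $k\geq 5$. For infinite $X$ this fails, since the automorphism group of $(\mathbb Q,<)$ is $k$-homogeneous for all $k$ without being $2$-transitive. Cameron \cite{Cam76} showed that orders are the only obstruction in the limit: a group which is $k$-homogeneous for all $k$ either is $k$-transitive for all $k$, or preserves a linear order, a betweenness relation, a circular order or a separation relation. We call these four kinds of relations \emph{order relations}.

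This leaves the problem of finding the infinite counterpart of the Livingstone--Wagner theorem: in the absence of an invariant order relation, how much homogeneity is needed to force $k$-transitivity? For $k=2$ and $k=3$ it is enough to assume $(k+1)$-homogeneity, by results of McDermott and Cameron (see \cite[Chapter 3]{Cam90} and \cite{Cam76}). For $k=4$ it is not. The group $J$ which Cameron \cite{Cam83} associated with trivalent trees is $5$-homogeneous, is not $4$-transitive, and preserves no order relation. For larger $k$, the best bound we know of is the following (see also the summary in \cite[Section 2.2]{AHM}).

\begin{thm}[Macpherson \cite{Mac86}]\label{th:macpherson}
Let $k\geq 5$. An infinite permutation group which is $(k-1)$-transitive but not $k$-transitive is not $(k+3)$-homogeneous.
\end{thm}

We show that $k+2$ suffices for every $k$.

\begin{thm}\label{th:main}
Let $k\geq 1$ and let $G$ be a $(k+2)$-homogeneous permutation group on an infinite set $X$. Then one of the following holds:
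\begin{enumerate}
\item $G$ is $k$-transitive;
\item $G$ preserves an order relation $R$ on $X$, and two $k$-tuples lie in the same orbit of $G$ if and only if they have the same $R$-type.
\end{enumerate}
\end{thm}

Here two tuples have the same $R$-type if the coordinatewise bijection between them is an isomorphism for $R$. No hypothesis is made on the cardinality of $X$, or on the orbits of $G$ on larger sets. Since a group preserving an order relation is never $4$-transitive, Theorem \ref{th:macpherson} improves as follows.

\begin{cor}\label{cor:k+2}
Let $k\geq 5$. An infinite permutation group which is $(k-1)$-transitive but not $k$-transitive is not $(k+2)$-homogeneous.
\end{cor}

Let $h(G)$ and $t(G)$, possibly infinite, be the suprema of those $k\geq 0$ for which $G$ is $k$-homogeneous and $k$-transitive, respectively. We obtain the largest possible gap between them.

\begin{cor}\label{cor:gap}
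If $G$ is a permutation group on an infinite set which preserves no order relation, then
\[t(G)\leq h(G)\leq t(G)+2,\]
and the constant $2$ cannot be lowered.
\end{cor}

The constant is optimal as a bound valid for all groups: equality holds for $J$, where $t(J)=3$. We do not decide whether equality can hold with $4\leq t(G)<\infty$, that is, whether $k+2$ can be replaced by $k+1$ in Corollary \ref{cor:k+2}.

The proof compares the groups that $G$ induces on sets of size $k$ and $k+1$. Ordering these sets by means of Ramsey's theorem is the classical starting point, going back to Frasnay \cite{Frasnay}, Cameron \cite{Cam76}, and Hodges, Lachlan and Shelah \cite{HLS}. The resulting relation between the induced groups was studied, in the language of permutation patterns, by Atkinson and Beals \cite{AB} and by Lehtonen \cite{Leh}. We claim no novelty for the methods of Section \ref{sec:glue}, which belong to this circle of ideas. In Section \ref{sec:graph} we view a $(k+1)$-set as a sliding puzzle, and use a theorem of Wilson to reduce to the case where the group induced on a $k$-set is alternating. That case is the main difficulty. The group then preserves an orientation of the $k$-sets, which is the chirotope of an infinite oriented matroid, and in Section \ref{sec:orient} we exclude it by means of a forbidden configuration on $k+3$ points.

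\smallskip
Apart from Ramsey's theorem, elementary group theory and linear algebra, the proof of Theorem \ref{th:main} uses only the three results stated as facts in the next section.

\section{Preliminaries}

Throughout, $X$ is an infinite set and $G\leq\Sym(X)$. The entries of a tuple are always distinct. We write $[n]=\{1,\ldots,n\}$, and $G_{(S)}$ for the pointwise stabilizer of $S$. If $c=(c_1,\ldots,c_n)$ and $\sigma\in\Sym(n)$, we put $c\sigma=(c_{\sigma(1)},\ldots,c_{\sigma(n)})$. This is a right action, and it commutes with the action of $G$. The tuple obtained from $c$ by deleting the entries $u,v,\ldots$ is written $c\setminus uv\cdots$. Subtuples always carry the inherited order.

\subsection{Order relations}

A linear order induces a betweenness relation (the order up to reversal), a circular order (the order up to rotation), and a quaternary separation relation (the circular order up to reversal). Let $\rho=\rho_n$ be the cycle $(1\,2\,\cdots\,n)$ and let $\delta=\delta_n$ be the reversal $i\mapsto n+1-i$. For $n\geq 3$, the automorphism groups of the four order relations on $[n]$ are
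\[1,\qquad \langle\delta\rangle,\qquad \langle\rho\rangle,\qquad D_n=\langle\rho,\delta\rangle.\]
A group which preserves any order relation preserves a separation relation, and so is not $4$-transitive.

Each kind of order relation has a standard axiomatization by universal sentences in at most five variables (see \cite[Part I]{AN}). This gives the following.

\begin{fact}\label{fact:local}
Let $R$ be a relation on a set with at least five elements. If the restrictions of $R$ to the $5$-element subsets are all order relations of one given kind, then $R$ is an order relation of that kind. In particular it is induced by a linear order.
\end{fact}

\begin{fact}[Cameron {\cite[Theorem 5.1]{Cam76}}]\label{fact:cameron}
If $G$ is $4$-homogeneous but not $3$-transitive, then $G$ preserves a circular order or a betweenness relation.
\end{fact}

\subsection{Standard tuples}

\begin{lemma}\label{lem:standard}
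Assume that $G$ is $n$-homogeneous. Then there are orbits $O_j$ of $G$ on $j$-tuples, for $j\leq n$, whose members we call \emph{standard}, such that:
\begin{enumerate}
\item every set of size at most $n$ has a standard enumeration;
\item every subtuple of a standard tuple is standard;
\item a standard tuple of length less than $n$ can be extended to a standard tuple by inserting a point at any prescribed place.
\end{enumerate}
Given a linear order on $X$, one can arrange that $O_n$ contains a monotone tuple.
\end{lemma}
\begin{proof}
There are at most $n!$ orbits on $n$-tuples. By Ramsey's theorem there is a sequence $a_1,a_2,\ldots$ of distinct points, monotone for the given order if there is one, all of whose subtuples of length $n$ lie in one orbit. For $j\leq n$, its subtuples of length $j$ then lie in one orbit $O_j$. This gives (2). Any set of size at most $n$ can be mapped into $\{a_1,\ldots,a_n\}$, which gives (1). For (3), it is enough to consider the tuple $(a_2,a_4,\ldots,a_{2j})$.
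\end{proof}

In particular an $n$-homogeneous group is $j$-homogeneous for all $j\leq n$. Having fixed the orbits $O_j$, let
\[H_j=\{\sigma\in\Sym(j): O_j\sigma=O_j\}.\]
A standard enumeration $c$ of a $j$-set identifies $H_j$ with the group that $G$ induces on that set, and the standard enumerations of the set are the tuples $c\sigma$ with $\sigma\in H_j$. Thus $G$ is $j$-transitive if and only if $H_j=\Sym(j)$.

For $\sigma\in\Sym(j+1)$ and $i\in[j+1]$, the \emph{face} $\partial_i\sigma\in\Sym(j)$ is obtained by deleting the $i$-th term of the list $\sigma(1),\ldots,\sigma(j+1)$ and renumbering the others, keeping their relative order. Equivalently,
\[(c\sigma)\setminus c_{\sigma(i)}=(c\setminus c_{\sigma(i)})\,\partial_i\sigma.\]
By Lemma \ref{lem:standard}(2), the faces of the elements of $H_{j+1}$ lie in $H_j$.

\subsection{Graph puzzles}

Let $\Gamma$ be a finite simple connected graph and let $v$ be a vertex. Place distinct counters on all vertices other than $v$. A move slides a counter along an edge to the empty vertex. The sequences of moves which end with $v$ empty again induce a group of permutations of the other vertices, called the \emph{puzzle group}.

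Let $\theta_0$ be the graph consisting of a hexagon and a seventh vertex joined to two opposite vertices of the hexagon. It has exactly $4$ automorphisms.

\begin{fact}[Wilson \cite{Wilson}]\label{fact:wilson}
Let $\Gamma$ be $2$-connected and not a cycle. If $\Gamma\not\cong\theta_0$, then its puzzle group contains the alternating group. The puzzle group of $\theta_0$ is isomorphic to $\mathrm{PGL}_2(5)$, of order $120$.
\end{fact}

\section{Glueing local orders}\label{sec:glue}

In Sections \ref{sec:glue} to \ref{sec:orient}, the group $G$ is $(k+2)$-homogeneous, where $k\geq 3$. We fix standard tuples of lengths at most $k+2$ and write
\[H=H_k,\qquad K=H_{k+1}.\]

\begin{lemma}\label{lem:faces}
The group $H$ is generated by the faces of the elements of $K$.
\end{lemma}
\begin{proof}
Let $H'\leq H$ be the group generated by those faces, and let $S$ be a $k$-set. For $x\notin S$, the enumerations of $S$ obtained by deleting $x$ from a standard enumeration of $S\cup\{x\}$ all lie in one orbit of $H'$. This orbit is the same for two points $x$ and $y$, as one sees from a standard enumeration of $S\cup\{x,y\}$. By Lemma \ref{lem:standard}(3) it therefore contains every standard enumeration of $S$. Hence $H'=H$.
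\end{proof}

\begin{lemma}\label{lem:dihedral}
If $K\leq D_{k+1}$, then $H\leq D_k$ and conclusion (2) of Theorem \ref{th:main} holds.
\end{lemma}
\begin{proof}
Choose the kind of order relation whose automorphism group on $[k+1]$ is the smallest of the four that contains $K$. Let $E$ be the automorphism group of the relation of the same kind on $[k]$.

All standard enumerations of a $(k+1)$-set $C$ induce the same relation $R_C$ of this kind. If $|C\cap C'|=k$, then $R_C$ and $R_{C'}$ are restrictions of the relation induced by a standard enumeration of $C\cup C'$, so they agree on $C\cap C'$. Any two $(k+1)$-sets can be joined by a chain of such pairs in which all sets contain the intersection of the two. The relations $R_C$ therefore glue to a $G$-invariant relation $R$ on $X$. Its restriction to a $(k+2)$-set is induced by any standard enumeration of that set. As $k+2\geq 5$, Fact \ref{fact:local} shows that $R$ is an order relation.

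It remains to see that $H=E$, since this says that $k$-tuples of the same $R$-type lie in the same orbit. We have $H\leq E$ because $R$ is invariant. Conversely, for $1\leq i\leq k$ and $e\in\{0,1\}$, the faces of $\rho_{k+1}^i\delta_{k+1}^e$ are $\rho_k^i\delta_k^e$ and $\rho_k^{i-1}\delta_k^e$, while the only face of $\delta_{k+1}$ is $\delta_k$. So $H$ contains $\rho_k$ if $K\not\leq\langle\delta\rangle$, it contains a reflection if $K$ does, and it contains $\delta_k$ if $K=\langle\delta\rangle$. In each case $H\geq E$.
\end{proof}

\section{The exchange graph}\label{sec:graph}

In this section we assume in addition that $k\geq 4$, and that $G$ is $(k-1)$-transitive but not $k$-transitive.

\begin{lemma}\label{lem:three}
The group $H$ is transitive on $[k]$. If $k$ is even, $H$ does not preserve the partition of $[k]$ into its first half and its second half.
\end{lemma}
\begin{proof}
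Suppose that $H$ preserves $P$, which is either a non-empty proper subset of $[k]$ or the partition into halves. Fix a $(k-1)$-set $B\subseteq X$ and a new symbol $*$. By a \emph{copy} of $P$ we mean its image under a bijection $[k]\to B\cup\{*\}$. Each $x\in X\setminus B$ determines a copy $P_x$: transport $P$ along a standard enumeration of $B\cup\{x\}$ and rename $x$ as $*$. Since $G$ is $(k-1)$-transitive, every copy is of the form $P_x$.

Given three distinct copies, write them as $P_x,P_y,P_z$ and take a standard enumeration of $B\cup\{x,y,z\}$, naming the points so that $x,y,z$ occur in this order. The three copies are then obtained from a single enumeration of $B$ by inserting $*$ at the places of $x$, $y$ and $z$.

If $P$ is the partition into halves, such an insertion can produce only two copies, according to the half in which $*$ falls. As $k\geq 4$, there are at least three copies, which is a contradiction.

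If $P$ is a subset, we may assume that $|P|\leq k/2$. Take distinct $b_1,b_2,b_3\in B$ and a set $U\subseteq (B\cup\{*\})\setminus\{b_1,b_2,b_3\}$ of size $|P|-1$, which is possible since $|P|-1\leq k-3$. Apply the above to the three copies $U\cup\{b_i\}$. If $P_y=U\cup\{b_j\}$, then $b_j$ belongs to $P_y$ but to neither $P_x$ nor $P_z$. Now a point of $B$ has the same position in the enumerations of $B\cup\{x\}$ and $B\cup\{y\}$ unless it lies between $x$ and $y$, and likewise for $y$ and $z$. So $b_j$ lies both between $x$ and $y$ and between $y$ and $z$, which is impossible.
\end{proof}

\begin{defi}
Let $c$ be a standard $(k+1)$-tuple. The \emph{exchange graph} $\Gamma$ has vertex set $[k+1]$, and distinct vertices $i,j$ are adjacent if some element of $G$ maps $c_i$ to $c_j$ and fixes the other $k-1$ entries of $c$.
\end{defi}

The graph does not depend on $c$, so $K$ acts on it by automorphisms. The tuples $c\setminus c_i$ and $c\setminus c_{i+1}$ are both standard and differ in just one entry, so $1,2,\ldots,k+1$ is a path in $\Gamma$.

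The puzzle group of $\Gamma$, with $k+1$ as the empty vertex, is contained in $H$. Indeed, if we identify each vertex $i$ with $c_i$, then a move changes the positions of the $k$ counters in the same way as some element of $G$, and hence so does a sequence of moves. (The cycles in $H$ that arise from single edges appear in \cite[Lemma 1]{AB}.)

\begin{lemma}\label{lem:connected}
The graph $\Gamma$ is $2$-connected.
\end{lemma}
\begin{proof}
Since $1,\ldots,k+1$ is a path, the removal of a cut vertex $i$ leaves exactly two components, namely $\{1,\ldots,i-1\}$ and $\{i+1,\ldots,k+1\}$. Suppose that $j$ is a cut vertex, so that $2\leq j\leq k$. Let $L$ and $L'$ consist of the first $j-1$ and the last $j-1$ elements of $[k]$. They are distinct non-empty proper subsets of $[k]$.

Let $\sigma\in K$. Then $\sigma(j)$ is a cut vertex, and the image of $\{1,\ldots,j-1\}$ is one of its two components. There are two cases:
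\begin{itemize}
\item $\sigma(j)=j$ and $\sigma$ preserves $\{1,\ldots,j-1\}$. Then every face of $\sigma$ preserves $L$.
\item $\sigma(j)=k+2-j$ and $\sigma$ maps $\{1,\ldots,j-1\}$ onto $\{k+3-j,\ldots,k+1\}$. Then every face of $\sigma$ maps $L$ onto $L'$.
\end{itemize}
If the first case holds for all $\sigma\in K$, then $H$ preserves $L$ by Lemma \ref{lem:faces}, contrary to Lemma \ref{lem:three}. Otherwise $k+2-j$ is also a cut vertex. The same argument, applied to its component $\{k+3-j,\ldots,k+1\}$, shows that every face of an element of $K$ maps $L'$ onto $L'$ or onto $L$. By Lemma \ref{lem:faces}, $H$ preserves the pair $\{L,L'\}$, and hence the sets $L\cap L'$ and $L\cup L'$. As $H$ is transitive, $L$ and $L'$ are the two halves of $[k]$. This again contradicts Lemma \ref{lem:three}.
\end{proof}

\begin{lemma}\label{lem:theta}
The graph $\Gamma$ is not isomorphic to $\theta_0$.
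\end{lemma}
\begin{proof}
Otherwise $k=6$, $|K|\leq 4$, and $|H|\geq 120$ by Fact \ref{fact:wilson}. Fix a $6$-set $S$. The orbits of $G_{(S)}$ on $X\setminus S$ correspond to the orbits of $G$ on the $7$-tuples whose first six entries form a standard tuple. A given $7$-set has $7|H|$ such enumerations, and each of these orbits contains exactly $|K|$ of them. So the number of orbits is
\[\ell=7|H|/|K|\geq 7|H|/4\geq 210.\]
In the same way, $G_{(S)}$ has at most $8\cdot 7\cdot|H|$ orbits on ordered pairs of distinct points outside $S$. But it has at least $\ell(\ell-1)\geq 209\cdot 7|H|/4$ such orbits, a contradiction.
\end{proof}

\begin{prop}\label{prop:dichotomy}
Either $K\leq D_{k+1}$, or $H=\Alt(k)$.
\end{prop}
\begin{proof}
If $\Gamma$ is a cycle, then it is the cycle $1,2,\ldots,k+1$, and so $K\leq D_{k+1}$. If not, then $H\geq\Alt(k)$ by Lemmas \ref{lem:connected} and \ref{lem:theta} and Fact \ref{fact:wilson}. Finally $H\neq\Sym(k)$, as $G$ is not $k$-transitive.
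\end{proof}

\section{Invariant orientations}\label{sec:orient}

In this section we assume that $k\geq 4$ and $H=\Alt(k)$, and we work towards a contradiction.

For a $k$-tuple $s$, let $\omega(s)=1$ if $s$ is standard and $\omega(s)=-1$ otherwise. The function $\omega$ is $G$-invariant and alternating. Call a tuple of length at least $k$ \emph{positive} if $\omega=1$ on all its subtuples of length $k$. Standard tuples are positive, so every set of size $k+1$ or $k+2$ has a positive enumeration. Say that two distinct points $x,y\notin S$ are \emph{twins over $S$} if $\omega(x,t)=\omega(y,t)$ for all $(k-1)$-tuples $t$ from $S$.

\begin{lemma}\label{lem:signs}
The following hold.
\begin{enumerate}
\item For every $(k+1)$-tuple $d$,
\[\Big|\sum_{i=1}^{k+1}(-1)^i\,\omega(d\setminus d_i)\Big|\leq 1.\]
\item Let $\tau$ be a $(k-2)$-tuple, and write $[u,v]=\omega(u,v,\tau)$. For distinct points $x,y,w,u$ outside $\tau$, the three signs
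\[[x,y][w,u],\qquad -[x,w][y,u],\qquad [x,u][y,w]\]
are not all equal.
\item Let $|S|=k$ and fix a positive enumeration of a $(k+2)$-set $S\cup\{x,y\}$. Then $x$ and $y$ are twins over $S$ if and only if either they are consecutive, or $k$ is odd and they are the first and last entries.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The sum is an alternating function of $d$, and it equals $0$ or $-1$ when $d$ is positive.

(2) Take a positive enumeration of the $k+2$ points involved, and assign to the $i$-th point the vector $(1,i,\ldots,i^{k-1})\in\mathbb R^k$. By Vandermonde's formula, $\omega$ is the sign of the determinant on these points. With determinants in place of their signs, the three products add up to zero by the three-term Grassmann--Pl\"ucker identity.

(3) For a $(k-1)$-tuple $t$ from $S$ we have $\omega(x,t)\,\omega(y,t)=(-1)^e$, where $e$ is the number of entries of $t$ that lie between $x$ and $y$. Let $m$ points of $S$ lie between $x$ and $y$. If $m=0$, then $e=0$. If $m=k$, then $e=k-1$. Otherwise $e$ takes both values $m-1$ and $m$.
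\end{proof}

\subsection{A forbidden configuration}

Part (2) of Lemma \ref{lem:signs} says that $\omega$ is the chirotope of a uniform oriented matroid \cite{OM}. No theory of oriented matroids is needed below, but the next proof can be read as the first step of a sweep of a dual configuration of rank $3$.

\begin{lemma}\label{lem:blocks}
Let $c=(c_1,U,V,W)$ be a standard $(k+1)$-tuple, where $U$ and $V$ are non-empty blocks of even length and $W$ may be empty. Then $c'=(c_1,V,U,W)$ is not standard.
\end{lemma}
\begin{proof}
Suppose that it is. By Lemma \ref{lem:standard}(3) there are points $z,z'$ such that $(z,c)$ and $(z',c')$ are standard. Call a pair of entries of $c$ \emph{split} if one lies in $U$ and the other in $V$. Interchanging two adjacent blocks is an odd permutation exactly when both have odd length. Hence, for distinct entries $u,v$ of $c$,
\begin{equation}\label{eq:values}
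\omega(c\setminus u)=1,\qquad \omega(z,c\setminus uv)=1,\qquad
\omega(z',c\setminus uv)=\begin{cases}-1&\text{if $\{u,v\}$ is split,}\\ \phantom{-}1&\text{otherwise.}\end{cases}
\end{equation}
In particular $z\neq z'$. Let $p=c_r$ be the last entry of $U$, and let $q=c_{r+1}$ be the first entry of $V$. The index $r=|U|+1$ is odd, and the pair $\{p,q\}$ is split.

\medskip
\noindent\underline{Claim}: For every entry $u\neq p,q$ of $c$,
\[\omega(z,z',c\setminus pqu)=\begin{cases}\phantom{-}1&\text{if $u$ precedes $p$ in $c$,}\\ -1&\text{if $u$ follows $q$ in $c$.}\end{cases}\]

\noindent\emph{Proof}: Let $\tau=c\setminus pqu$, and use the brackets of Lemma \ref{lem:signs}(2). Put $(w,w')=(q,p)$ if $u$ lies in $U$, and $(w,w')=(p,q)$ otherwise. Then $\{w',u\}$ is not split. For $v\in\{u,w\}$, let $\varepsilon_v=(-1)^{n_v}$, where $n_v$ entries of $\tau$ precede $v$ in $c$. Moving $u$ or $w$ to its place in $c$ and applying \eqref{eq:values}, we find
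\[[z,u]=\varepsilon_u,\qquad [z',u]=-\varepsilon_u,\qquad [z,w]=[z',w]=\varepsilon_w.\]
Thus $-[z,w][z',u]$ and $[z,u][z',w]$ are both equal to $\varepsilon_u\varepsilon_w$. By Lemma \ref{lem:signs}(2),
\[[z,z'][w,u]=-\varepsilon_u\varepsilon_w.\]
Since $\omega(c\setminus w')=1$, the sign $[w,u]$ equals $-\varepsilon_u\varepsilon_w$ if $u$ precedes $w$, and $\varepsilon_u\varepsilon_w$ if $u$ follows $w$. The claim follows.

\medskip
Now consider the $(k+1)$-tuple $d=(z,z',c\setminus pq)$ and the terms $(-1)^i\omega(d\setminus d_i)$. By \eqref{eq:values}, the terms with $i=1$ and $i=2$ are both equal to $1$. The entries $c_1,\ldots,c_{r-1}$ occupy the positions $3\leq i\leq r+1$. By the claim the corresponding terms are $(-1)^i$, and they add up to $0$ because $r-1$ is even. The terms with $r+2\leq i\leq k+1$ are $(-1)^{i+1}$. The first of them is $1$, so they add up to $0$ or $1$. The whole sum is therefore at least $2$, contrary to Lemma \ref{lem:signs}(1).
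\end{proof}

\subsection{The group induced on $k+1$ points}

Lemma \ref{lem:blocks} excludes certain permutations from $K$. We now show that $K$ is too large to avoid them.

Let $P$ and $N$ be the sets of odd and of even numbers in $[k+1]$. We have $\sgn(\partial_i\sigma)=(-1)^{i+\sigma(i)}\sgn(\sigma)$. So if $c$ is a positive $(k+1)$-tuple, then $c\sigma$ is positive if and only if $\sigma$ lies in the group
\[A=\{\sigma\in\Sym(k+1):\sgn(\sigma)=(-1)^{i+\sigma(i)}\text{ for all }i\}.\]
It consists of the even permutations which preserve $P$ and $N$ and, when $k$ is odd, the odd permutations which interchange them. In particular $\rho=\rho_{k+1}\in A$ when $k$ is odd.

Let $\Lambda$ be the set of orbits of $G$ on positive $(k+1)$-tuples. The group $A$ acts transitively on $\Lambda$, and $K$ is the stabilizer of the element $O=O_{k+1}$. Let $A_1$ be the stabilizer in $A$ of the index $1$.

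\begin{lemma}\label{lem:pairs}
If $k$ is even, then $K=A$. If $k$ is odd, then any two $2$-element subsets of $\Lambda$ lie in the same orbit of $A_1$.
\end{lemma}
\begin{proof}
Let $\alpha,\beta$ be distinct elements of $\Lambda$. The last $k$ entries of a positive $(k+1)$-tuple form a standard tuple. So we can find $(x,s)\in\alpha$ and $(y,s)\in\beta$ with the same $k$-tuple $s$. Let $S$ be the set of entries of $s$. The points $x,y$ are distinct, and they are twins over $S$ since both tuples are positive.

Take a standard enumeration of $S\cup\{x,y\}$. If $x$ and $y$ were consecutive in it, deleting one or the other would give two standard tuples that differ only in the entry $x$ or $y$. Some element of $G_{(S)}$ would then map $x$ to $y$, and we would have $\alpha=\beta$. So Lemma \ref{lem:signs}(3) shows that $k$ is odd. For even $k$, this proves that $|\Lambda|=1$, that is, $K=A$.

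For odd $k$ it also shows that, after exchanging the names of $\alpha$ and $\beta$ if necessary, the enumeration has the form $(x,t,y)$. Let $\sigma$ satisfy $(x,s)\sigma=(x,t)$. Both tuples are positive, so $\sigma\in A_1$. We have $\alpha\sigma=O$, while $\beta\sigma$ contains $(y,t)=(t,y)\rho^{-1}$. Hence $\sigma$ maps $\{\alpha,\beta\}$ to the pair $\{O,O\rho^{-1}\}$, which does not depend on $\alpha$ and $\beta$.
\end{proof}

\begin{lemma}\label{lem:large}
If $k\geq 7$ is odd, then $K$ contains $\Alt(P)\times\Alt(N)$.
\end{lemma}
\begin{proof}
Here $|P|=|N|\geq 4$. We show that $\Alt(P)$ and $\Alt(N)$ act trivially on $\Lambda$. They are generated by $3$-cycles, so this is clear if $|\Lambda|\leq 2$. Assume that $|\Lambda|\geq 3$. By Lemma \ref{lem:pairs}, $A_1$ is $2$-homogeneous on $\Lambda$, and hence primitive. Each of its normal subgroups $\Alt(N)$ and $\Alt(P\setminus\{1\})$ thus acts either trivially or transitively.

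The groups $\Alt(P)$ and $\Alt(N)$ are conjugate under $\rho$, so we may suppose for a contradiction that both are transitive on $\Lambda$. Let $Z$ be the kernel of the action of $\Alt(P)$. Since $\Alt(P)$ commutes with the transitive group $\Alt(N)$, the stabilizer in $\Alt(P)$ of any element of $\Lambda$ is $Z$. Being a proper normal subgroup of $\Alt(P)$, the group $Z$ contains no $3$-cycle. So $\Alt(P\setminus\{1\})$ acts non-trivially on $\Lambda$, hence transitively, and
\[\Alt(P)=Z\cdot\Alt(P\setminus\{1\}).\]
In particular $Z\neq 1$. This forces $|P|=4$, with $Z$ the Klein four-group and $|\Lambda|=3$.

Now $\rho^2$ acts on the three elements of $\Lambda$ as an even permutation, so it commutes there with the cyclic group $\Alt(P)/Z$ of order $3$. But $\rho^2$ acts on $P$ as a $4$-cycle, so conjugation by it inverts $\Alt(P)/Z$. This is a contradiction.
\end{proof}

The value $k=5$ needs a separate argument.

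\begin{lemma}\label{lem:five}
If $k=5$, then $K\leq D_6$.
\end{lemma}
\begin{proof}
The permutations $\rho_5$ and $\delta_5$ are even, so rotating or reversing a positive tuple gives a positive tuple. By Lemma \ref{lem:signs}(3), the cyclically consecutive pairs in a positive enumeration of a $7$-set are exactly the pairs of twins over the other five points. Hence this enumeration is unique up to rotation and reversal.

We claim that every finite set $F\subseteq X$ with $|F|\geq 5$ has a positive enumeration. By the pigeonhole principle there are twins $x,y$ over $F$. Let $R(a,b,c)$ be the ternary relation on $F$ defined by $\omega(x,y,a,b,c)=1$. Let $S\subseteq F$ have five elements. In a positive enumeration of $S\cup\{x,y\}$, the points $x,y$ are cyclically consecutive. After a rotation and possibly a reversal, this enumeration has the form $(x,y,s)$. Then $s$ is standard, and $R$ restricts on $S$ to the circular order given by $s$. By Fact \ref{fact:local}, $R$ is a circular order on $F$. An enumeration of $F$ which induces $R$ restricts on each such $S$ to a rotation of $s$, so it is positive. This proves the claim.

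Let $c,c'$ be standard enumerations of the same $6$-set $C$. Choose $z,z'$ such that $(z,c)$ and $(z',c')$ are standard, and take a positive enumeration of $C\cup\{z,z'\}$. Up to rotation and reversal, it restricts to $(z,c)$ on $C\cup\{z\}$ and to $(z',c')$ on $C\cup\{z'\}$. So $c$ and $c'$ agree up to rotation and reversal.
\end{proof}

\begin{prop}\label{prop:alternating}
If $k\geq 4$ and $G$ is $(k+2)$-homogeneous, then $H\neq\Alt(k)$.
\end{prop}
\begin{proof}
Suppose that $H=\Alt(k)$, and let $c$ be a standard $(k+1)$-tuple.

If $k$ is even, then $(2\,4)(3\,5)\in K$ by Lemma \ref{lem:pairs}. This permutation interchanges the blocks $U=(c_2,c_3)$ and $V=(c_4,c_5)$, contrary to Lemma \ref{lem:blocks}.

If $k\geq 7$ is odd, then $(2\,4\,6)(3\,5\,7)\in K$ by Lemma \ref{lem:large}. This permutation interchanges the blocks $U=(c_2,c_3)$ and $V=(c_4,c_5,c_6,c_7)$, again contrary to Lemma \ref{lem:blocks}.

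If $k=5$, then Lemmas \ref{lem:five} and \ref{lem:dihedral} give $H\leq D_5$, which is false.
\end{proof}

\section{Conclusions}

\begin{thm}\label{th:step}
Let $k\geq 4$. If $G$ is $(k+2)$-homogeneous and $(k-1)$-transitive but not $k$-transitive, then $k=4$ and $G$ preserves a separation relation.
\end{thm}
\begin{proof}
By Propositions \ref{prop:dichotomy} and \ref{prop:alternating}, we have $K\leq D_{k+1}$. By Lemma \ref{lem:dihedral}, $G$ preserves an order relation, and hence a separation relation. In particular $G$ is not $4$-transitive, so $k=4$.
\end{proof}

This contains Corollary \ref{cor:k+2}.

\begin{proof}[Proof of Theorem \ref{th:main}]
Assume that $G$ is not $k$-transitive. By Lemma \ref{lem:standard}, $G$ is transitive, so $k\geq 2$. If $k=2$, then the standard pairs form a tournament on $X$ in which every triple is transitive. This is an invariant linear order, and it determines the two orbits on pairs. So let $k\geq 3$.

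Let $j\leq k$ be least such that $G$ is not $j$-transitive. By Lemma \ref{lem:standard}, $G$ is $(j+2)$-homogeneous and $4$-homogeneous. It therefore preserves a separation relation, by Fact \ref{fact:cameron} if $j\leq 3$ and by Theorem \ref{th:step} if $j\geq 4$. Take a linear order which induces this relation, and choose the standard tuples of lengths at most $k+2$ so that $O_{k+2}$ contains a monotone tuple. Then $H_{k+1}$ preserves the natural separation relation on $[k+1]$, that is, $H_{k+1}\leq D_{k+1}$. Lemma \ref{lem:dihedral} now gives conclusion (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
The first inequality is immediate, and the second follows from Theorem \ref{th:main}.

For optimality, we recall Cameron's group $J$ from \cite{Cam83}. It is the automorphism group of the countable homogeneous structure whose finite substructures are the sets of leaves of finite trees with all internal vertices of degree $3$. Its one relation says of leaves $a,b,c,d$ that the path from $a$ to $b$ is disjoint from the path from $c$ to $d$. There is just one such tree with five leaves, so $J$ is $5$-homogeneous. It is $3$-transitive but not $4$-transitive. On a $5$-set it induces the transposition of two leaves with a common neighbour. Since $D_5$ contains no transposition, $J$ preserves no order relation. Thus $t(J)=3$ and $h(J)=5$.
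\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} S. A. Adeleke and P. M. Neumann, \emph{Relations related to betweenness: their structure and automorphisms}, Mem. Amer. Math. Soc. 131 (1998), no. 623.

\bibitem{AHM} A. Assari, N. Hosseinzadeh and D. Macpherson, \emph{Set-homogeneous hypergraphs}, arXiv:2202.09613.

\bibitem{AB} M. D. Atkinson and R. Beals, \emph{Permutation involvement and groups}, Q. J. Math. 52 (2001), 415--421.

\bibitem{OM} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White and G. M. Ziegler, \emph{Oriented Matroids}, second edition, Cambridge University Press, 1999.

\bibitem{Cam76} P. J. Cameron, \emph{Transitivity of permutation groups on unordered sets}, Math. Z. 148 (1976), 127--139.

\bibitem{Cam83} P. J. Cameron, \emph{Orbits of permutation groups on unordered sets, IV: homogeneity and transitivity}, J. London Math. Soc. (2) 27 (1983), 238--247.

\bibitem{Cam90} P. J. Cameron, \emph{Oligomorphic Permutation Groups}, London Math. Soc. Lecture Note Ser. 152, Cambridge University Press, 1990.

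\bibitem{Frasnay} C. Frasnay, \emph{Quelques probl\`emes combinatoires concernant les ordres totaux et les relations monomorphes}, Ann. Inst. Fourier 15 (1965), 415--524.

\bibitem{HLS} W. Hodges, A. H. Lachlan and S. Shelah, \emph{Possible orderings of an indiscernible sequence}, Bull. London Math. Soc. 9 (1977), 212--215.

\bibitem{Leh} E. Lehtonen, \emph{Permutation groups arising from pattern involvement}, arXiv:1605.05571.

\bibitem{LW} D. Livingstone and A. Wagner, \emph{Transitivity of finite permutation groups on unordered sets}, Math. Z. 90 (1965), 393--403.

\bibitem{Mac86} H. D. Macpherson, \emph{Homogeneity in infinite permutation groups}, Period. Math. Hungar. 17 (1986), 211--233.

\bibitem{Wilson} R. M. Wilson, \emph{Graph puzzles, homotopy, and the alternating group}, J. Combin. Theory Ser. B 16 (1974), 86--96.

\end{thebibliography}

\end{document}
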